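\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Spectral Type of the Long-range Scattering Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spectral type of the scattering matrix for potentials that are asymptotically
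homogeneous of degree $-\mu$, $0<\mu<1$, in any dimension $d\geq2$.
If the X-ray transform of the leading term has no zero, the spectrum is dense pure point
except for a set of energies of Hausdorff dimension zero, and for generic such potentials it is
purely singular continuous at generic energies. If the transform has a zero, then an arbitrarily
small change of the leading term in a H\"older norm produces Lebesgue spectrum of infinite
multiplicity at every energy. In the plane, a change of sign of the transform is enough.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $d\geq 2$, and let
\[
H=H_0+V,\qquad H_0=-\tfrac12\triangle,
\]
act on $L^2(\R^d)$. Our subject is the spectral type of the scattering matrix when $V$ is
long-range and has a homogeneous leading term.

\begin{ass}\label{ass-V}
$V\in C^\infty(\R^d;\R)$. There are $\mu\in(0,1)$, $\e>0$, and
$V_0\in C^\infty(\R^d\setminus0;\R)$ homogeneous of degree $-\mu$, such that for every $\alpha$,
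\[
|\pa_x^\alpha(V-V_0)(x)|\leq C_\alpha|x|^{-\mu-\e-|\alpha|},\quad |x|\geq1.
\]
\end{ass}

This assumption is in force throughout. We write $m=1-\mu$, $n=d-1$, $\Sigma=S^{d-1}$,
and we take $\e<\min(\mu,m)$. We write $a\in S^r$ if
$|\pa_x^\alpha\pa_\xi^\gamma a(x,\xi)|\leq C_{\alpha\gamma}\jap{x}^{r-|\alpha|}$ for all $\alpha,\gamma$.

Fix a compact interval $I\subset(0,\infty)$, let $I_\beta$ be its open $\beta$-neighborhood, and put
\[
\Omega_\pm(\beta)=\{(x,\xi)\mid \tfrac12|\xi|^2\in I_\beta,\ \pm\cos(x,\xi)>-\beta\}.
\]
For small $\beta>0$ there are real $\Phi_\pm\in S^m$, with $\Phi_-(x,\xi)=-\Phi_+(x,-\xi)$, such that
\begin{equation}\label{eq-eikonal}
\tfrac12|\xi+\pa_x\Phi_\pm|^2+V(x)=\tfrac12|\xi|^2
\quad\text{in }\Omega_\pm(5\beta)\text{ for large }|x|;
\end{equation}
see \cite{IK1,N1}. We fix any such pair. After a cut-off we may suppose that $\Phi_\pm=0$ for large
$|\xi|$, and that $\pa_x\pa_\xi\Phi_\pm$ is uniformly small. The Isozaki--Kitada wave operators are
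\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}J^0_\pm e^{-itH_0}E_I(H_0),\quad
J^0_\pm f(x)=(2\pi)^{-d/2}\!\int e^{ix\cdot\xi+i\Phi_\pm}\hat f(\xi)\,d\xi .
\]
The operators $T(\la)f(\om)=(2\la)^{(d-2)/4}\hat f(\sqrt{2\la}\,\om)$ diagonalize $H_0$. In this
representation $W_+^*W_-$ is multiplication by a strongly continuous family of unitary operators
$S(\la)$ on $L^2(\Sigma)$, the scattering matrix.

We identify $T^*_\om\Sigma$ with $\om^\perp$, and define the regularized X-ray transform
\[
X(\om,\eta)=X[V_0](\om,\eta)=\int_{-\infty}^\infty\bigl(V_0(t\om-\eta)-V_0(t\om)\bigr)\,dt .
\]
It is smooth on $T^*\Sigma\setminus0$ and homogeneous of degree $m$ in $\eta$. Its Hamilton vector field is
$H_X=\pa_\eta X\cdot\pa_\om-\pa_\om X\cdot\pa_\eta$. We begin by taking the logarithm of $S(\la)$.

\begin{thm}\label{thm-log}
There is a smooth family $P(\la)$, $\la\in I$, of self-adjoint pseudodifferential operators on $\Sigma$
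with symbols in $S^m_{1,0}$ such that
\[
S(\la)=e^{-iP(\la)}+K(\la),
\]
where the kernel of $K(\la)$ belongs to $C^\infty(I\times\Sigma\times\Sigma)$. For $|\eta|\geq1$ the symbol
of $P(\la)$ is $(2\la)^{\mu/2-1}X$, modulo a smooth family in $S^{m-\e}_{1,0}$.
\end{thm}

A smoothing term can change the singular spectrum completely, and so this formula does not by
itself give the spectral type. We consider the following conditions on $V_0$, one at a time.

\begin{ass}\label{ass-ell}
$X$ has no zero on $T^*\Sigma\setminus0$.
\end{ass}

\begin{ass}\label{ass-flux}
There is $a\in C^\infty(T^*\Sigma\setminus0;\R)$, homogeneous of degree $0$, such that $\{a=0\}$ is
not empty and $H_Xa>0$ on $\{a=0\}$.
\end{ass}

\begin{ass}\label{ass-escape}
There is $a\in C^\infty(T^*\Sigma\setminus0;\R)$, homogeneous of degree $\mu$, such that $H_Xa>0$ everywhere.
\end{ass}

The next three theorems are the main results. Let $\T$ be the unit circle. Fix any closed ball in $\R^d$,
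and let $\mathcal V$ be the Fr\'echet space of real smooth functions supported in it. For $v\in\mathcal V$,
let $S_v(\la)$ be the scattering matrix of $H+v$, defined with the same phases $\Phi_\pm$.

\begin{thm}\label{thm-sing}
Suppose Assumption~\ref{ass-ell}.
\begin{enumerate}
\item[(i)] For every $\la\in I$, $\sigma(S(\la))=\T$, and the spectral measure of $S(\la)$ is carried by a
set of Hausdorff dimension zero.
\item[(ii)] For all $\la\in I$ outside a set of Hausdorff dimension zero, $S(\la)$ has pure point spectrum.
Its eigenvalues have finite multiplicity and its eigenfunctions are smooth.
\item[(iii)] For every $v$ in a dense $G_\delta$ subset of $\mathcal V$, there is a dense $G_\delta$ set of
$\la\in I$ for which $S_v(\la)$ has purely singular continuous spectrum.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-ac}
Let $\la\in I$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass-flux}, the absolutely continuous part of $S(\la)$ is unitarily
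equivalent to multiplication by $z$ on $L^2(\T;\ell^2)$.
\item[(ii)] Under Assumption~\ref{ass-escape} the same holds, and moreover the absolutely continuous subspace
has finite codimension.
\end{enumerate}
\end{thm}

The last theorem shows that Assumption~\ref{ass-ell} is the dividing line. We identify $V_0$ with
its restriction to $\Sigma$.

\begin{thm}\label{thm-sharp}
\begin{enumerate}
\item[(i)] Let $d=2$. If $X$ takes both signs, Assumption~\ref{ass-flux} holds. If $X|_{|\eta|=1}$ has zeros and
they are all simple, Assumption~\ref{ass-escape} holds. Hence one of Assumptions~\ref{ass-ell} and
\ref{ass-escape} holds for every $V_0$ in an open dense subset of $C^\infty(\Sigma;\R)$.
\item[(ii)] Let $d\geq2$ and $m<\alpha<1$, and give $C^\infty(\Sigma;\R)$ the H\"older norm of exponent $\alpha$.
The $V_0$ satisfying Assumption~\ref{ass-ell} form an open set, and those satisfying
Assumption~\ref{ass-flux} are dense in its complement. Thus $X[V_0]$ has no zero if and only if absolutely
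continuous spectrum is absent for all leading terms near $V_0$.
\end{enumerate}
\end{thm}

\begin{rem}
In every dimension, Assumption~\ref{ass-ell} holds for $V_0=\pm\|x\|^{-\mu}$ with an arbitrary smooth norm, and
Assumption~\ref{ass-escape} holds for $V_0=x_1|x|^{-1-\mu}$. All three assumptions are open in the $C^\infty$
topology. The operator $S(\la)$ depends on the choice of $\Phi_\pm$, but the theorems hold for every choice.
\end{rem}

\begin{rem}
For $d\geq3$, a change of sign of $X$ does not imply absolutely continuous spectrum
(Example~\ref{exa-axial}). We do not classify the leading terms that satisfy neither
Assumption~\ref{ass-ell} nor Assumption~\ref{ass-flux}. For $d\geq3$ we do not know whether the density in
Theorem~\ref{thm-sharp}(ii) holds in the $C^\infty$ topology.
\end{rem}

For short-range potentials $S(\la)-1$ is compact, and the question of the spectral type does not arise.
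For long-range potentials, Yafaev \cite{Y1} found that the spectrum in general fills the circle; see also
Roux--Yafaev \cite{RY}. If $V$ is radial, the spherical harmonics are eigenfunctions and the spectrum is pure point
(\cite[\S9.7]{Y2}). Nakamura \cite{N1} proved for all $\mu\in(0,1)$ that $S(\la)$ is a Fourier integral operator
quantizing the classical scattering map. He suggested that the exponential of the quantized phase
should approximate $S(\la)$ and govern its spectrum (\cite[Remark~1.4]{N1}), and that suggestion is our
starting point. The closest earlier work is his paper \cite{N2} on the borderline case $\mu=1$. There he constructs an
approximate logarithm, excludes absolutely continuous spectrum when the radial derivative of $V$ dominates the
angular ones, and proves absolute continuity for $V=cx_1\jap{x}^{-2}$, $d=2$, by a Mourre estimate.
To our knowledge, the spectral type for $\mu<1$ has not been studied beyond the radial case. We also know of no
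earlier result, for any $\mu\leq 1$, on singular continuous spectrum, or on dense pure point spectrum without symmetry.

Several of our tools have well-known origins. Theorem~\ref{thm-sing}(ii) is proved by eliminating double resonances,
as in Anderson localization \cite{FMSS}, with the energy in the role of the random parameter; compare Howland \cite{How}.
Part (iii) is related to the rank one theorems of Gordon \cite{Go} and del Rio--Makarov--Simon \cite{DMS}.
Here, however, the perturbation has infinite rank and depends nonlinearly on $v$. We overcome this by gluing solutions of
the Schr\"odinger equation and reading off the potential, in the manner of von Neumann and Wigner.
Theorem~\ref{thm-ac}(i) uses an infinite-index version of a theorem of Asch--Bourget--Joye \cite{ABJ}.
Theorem~\ref{thm-ac}(ii) is a Mourre argument like that of \cite{N2}. Escape functions are used in the same way for
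operators of order zero by Colin de Verdi\`ere--Saint-Raymond \cite{CS}, and on the circle by Taira \cite{Ta}.

Section~\ref{sec-prep} collects facts about exponentials of operators of order less than one, and
Theorem~\ref{thm-log} is proved in Section~\ref{sec-log}. The three spectral types are treated in
Sections~\ref{sec-pp}, \ref{sec-sc} and \ref{sec-ac}. Section~\ref{sec-X} contains the proof of
Theorem~\ref{thm-sharp} and the examples. An abstract lemma is left to Appendix~\ref{app}.

\section{Preparation on pseudodifferential operators}\label{sec-prep}

Let $M$ be $\R^d$ or $\Sigma$, with Sobolev spaces $\cH^s$. An operator has \emph{order $r$} if it is bounded from
$\cH^s$ to $\cH^{s-r}$ for all $s$. It is \emph{smoothing} if it has every order, and $A\equiv B$ means that
$A-B$ is smoothing. We denote by $\Psi^r$ the operators with uniform symbols of class $S^r_{1,0}$, plus smoothing
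operators, and by $\WF(A)$ the microsupport (\cite[Chapter~18]{Hor}). An order or a relation $\equiv$
\emph{on a conic set} refers to the full symbols near that set. For $M=\R^d$ we use this only over compact sets.

In this section $0<\nu<1$. The point is that $\ad B=[B,\cdot\,]$ lowers the order by $1-\nu$ when $B\in\Psi^\nu$.

\begin{lem}\label{lem-exp}
Let $B,B'\in\Psi^\nu$ be symmetric, and let $A\in\Psi^r$.
\begin{enumerate}
\item[(i)] $B$ is essentially self-adjoint, and $e^{itB}$ has order $0$, with bounds polynomial in $t$.
\item[(ii)] $e^{itB}Ae^{-itB}\in\Psi^r$, and $e^{itB}Ae^{-itB}\sim\sum_k(it\ad B)^kA/k!$, with remainder
bounds polynomial in $t$.
\item[(iii)] If $e^{iB}Ae^{-iB}\equiv A$ on an open conic set, then $[B,A]\equiv0$ there.
\item[(iv)] If $Q\in\Psi^0$, $B\equiv B'$ on $\WF(Q)$, and $f'\in C_0^\infty(\R)$, then $f(B)Q\equiv f(B')Q$.
\end{enumerate}
\end{lem}

\begin{proof}
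(i) The equation $\dot u=iBu$ is well posed in every $\cH^s$ (\cite[\S23.1]{Hor}), and this gives essential
self-adjointness. Since $|\frac{d}{dt}\|u\|_s^2|\leq C\|u\|_s\|u\|_{s-(1-\nu)}$, polynomial bounds follow by
induction for $s\geq0$, and by duality for $s<0$.

(ii) Use Taylor's formula in $t$ with integral remainder, and (i).

(iii) On that set, $Y=i[B,A]$ satisfies $Y\sim-\sum_{k\geq1}(i\ad B)^kY/(k+1)!$. Hence any bound on its order
there improves by $1-\nu$.

(iv) By (i) and (ii), $(B-B')e^{itB'}Q$ is smoothing with polynomial bounds. By Duhamel's formula, each smoothing
seminorm of $(e^{itB}-e^{itB'})Q$ is $O(|t|\jap t^N)$ for some $N$. It remains to write
\[
f(B)-f(B')=(2\pi)^{-1/2}\int\widehat{f'}(t)\,\frac{e^{itB}-e^{itB'}}{it}\,dt.\qedhere
\]
\end{proof}

The next lemma is an asymptotic form of the Magnus expansion.

\begin{lem}\label{lem-magnus}
Let $C_s\in\Psi^\nu$, $0\leq s\leq1$, be a smooth symmetric family. There is a smooth symmetric family
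$B_s\in\Psi^\nu$ with $B_0=0$ such that
\[
\pa_se^{iB_s}\equiv iC_se^{iB_s},\qquad B_s-\int_0^sC_t\,dt\in\Psi^{2\nu-1}.
\]
If $B,B'\in\Psi^\nu$ are symmetric, then $e^{iB}e^{iB'}\equiv e^{iB''}$ with $B''$ symmetric and
$B''-B-B'\in\Psi^{2\nu-1}$.
\end{lem}

\begin{proof}
We have $\pa_se^{iB_s}=i\bigl(\int_0^1e^{itB_s}\dot B_se^{-itB_s}dt\bigr)e^{iB_s}$. By Lemma~\ref{lem-exp}(ii) we
must therefore solve
\[
\dot B_s\sim C_s-\sum_{k\geq1}\frac{(i\ad B_s)^k}{(k+1)!}\dot B_s .
\]
Each term is symmetric if $B_s$ is. A change of $\dot B$ by a family in $\Psi^r$, $r\leq\nu$, changes the right side
by a family in $\Psi^{r-(1-\nu)}$. Successive approximation and asymptotic summation thus give a solution.

For the last claim take $C_s=B+e^{isB}B'e^{-isB}$. Then $\pa_s(e^{-iB_s}e^{isB}e^{isB'})\equiv0$, and we set $B''=B_1$.
\end{proof}

\section{Modifiers and the logarithm of the scattering matrix}\label{sec-log}

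We apply Section~\ref{sec-prep} in momentum space $M=\R^d_\xi$, where the covector is $-x$. Thus
$\cH^s=\jap x^{-s}L^2(\R^d)$, and $\Psi^r$ has symbols in $S^r$. Only a compact set of momenta matters below.
In commutator computations we may therefore modify $\frac12|\xi|^2$ for large $|\xi|$, and regard $H_0$ and $H$ as
elements of $\Psi^0$.

\subsection{Unitary modifiers}

\begin{lem}\label{lem-mod}
There are symmetric $B_\pm\in\Psi^m$, with symbols $\Phi_\pm$ modulo $S^{m-\mu}$, such that
$e^{iB_\pm}-J_\pm^0$ has order $-\mu$ and
\[
e^{-iB_\pm}He^{iB_\pm}\equiv H_0\quad\text{on }\Omega_\pm(4\beta).
\]
\end{lem}

\begin{proof}
We omit $\pm$ where possible. Let $J_s(a)$ be the Fourier integral operator with phase $x\cdot\xi+s\Phi$ and amplitude
$a\in S^r$, and let $J_s=J_s(1)$. By the standard calculus (\cite[Chapter~10]{Ku}), $J_s(a)$ has order $r$, and for
$b\in S^{r'}$,
\[
b(x,D)J_s(a)=J_s(c),\qquad c-b(x,\xi+s\pa_x\Phi)\,a\in S^{r+r'-1},
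\]
where $c$ has a local asymptotic expansion. The map $\xi\mapsto\xi+s\pa_x\Phi$ is a diffeomorphism equal to the
identity modulo $S^{-\mu}$. By iteration, any $J_s(c)$ can thus be written as $b(x,D)J_s$ modulo a smoothing operator,
where $b$ has the same order as $c$ on each open conic set.

In particular $\pa_sJ_s=iJ_s(\Phi)\equiv i(C_s+C_s')J_s$, where $C_s$ is symmetric with symbol $\Phi$ modulo $S^{m-\mu}$,
and $C_s'\in\Psi^{-\mu}$. Let $B_s$ be given by Lemma~\ref{lem-magnus}, and put $Y_s=e^{-iB_s}J_s$. Then
\[
\pa_sY_s\equiv i(e^{-iB_s}C'_se^{iB_s})Y_s,\qquad Y_0=1.
\]
Iterating the corresponding integral equation gives $Y_s-1\in\Psi^{-\mu}$. Hence $J^0=e^{iB}Y$, with $B=B_1$ and
$Y\in1+\Psi^{-\mu}$.

Next, $HJ^0-J^0H_0=J_1(g)$, where
\[
g=\xi\cdot\pa_x\Phi+\tfrac12|\pa_x\Phi|^2+V-\tfrac i2\triangle_x\Phi .
\]
By \eqref{eq-eikonal}, $g$ has order $-1-\mu$ on $\Omega(5\beta)$. Since $[Y,H_0]\in\Psi^{-1-\mu}$, the operator
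$e^{-iB}He^{iB}-H_0$ also has order $-1-\mu$ there.

Suppose now that this operator has order $-r<-1$ on $\Omega(\beta')$, and let $\rho$ be its real Weyl symbol. The function
$b=\int_0^{\pm\infty}\rho(x+t\xi,\xi)\,dt$ is a symbol of order $1-r$ on $\Omega(\beta')$, and $\xi\cdot\pa_xb=-\rho$.
Cut it off outside $\Omega(\beta'')$, where $\beta''<\beta'$, and add its Weyl quantization to $B$.
By Lemma~\ref{lem-exp}(ii), the symbol of $e^{-iB}He^{iB}$ changes by $\xi\cdot\pa_xb$ modulo $S^{-r-\mu}$. The error thus
acquires order $-r-\mu$ on $\Omega(\beta'')$. We repeat this with parameters decreasing to $4\beta$, and take an asymptotic sum.
The total change of $B$ has order $-\mu$, and by Duhamel's formula so has that of $e^{iB}$.
\end{proof}

\subsection{The representation formula}

Choose $\chi_1\in C_0^\infty(I_{2\beta})$ equal to $1$ on $I_\beta$, and a smooth $\chi_2$ equal to $1$ on $[-\beta,1]$ and to $0$ on
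$[-1,-2\beta]$. Let $Q_\pm\in\Psi^0$ have the symbol $\chi_1(\frac12|\xi|^2)\chi_2(\pm\cos(x,\xi))$, cut off near $x=0$.
With $\chi_3\in C_0^\infty(\R)$ equal to $1$ on $I_{5\beta}$, set
\[
J_\pm=\chi_3(H_0)e^{iB_\pm}Q_\pm,\qquad G_\pm=HJ_\pm-J_\pm H_0\equiv e^{iB_\pm}[H_0,Q_\pm].
\]
By Lemma~\ref{lem-mod}, $J_\pm$ and $J^0_\pm$ define the same wave operators on $I$. Also $J_\pm e^{-itH_0}\to0$ strongly as
$t\to\mp\infty$. Finally $G_+\equiv Q_{\rm in}G_+$ and $G_-\equiv Q_{\rm out}G_-$, with operators
$Q_{\rm in},Q_{\rm out}\in\Psi^0$ whose symbols are supported over $I_{3\beta}$, in $\{\cos(x,\xi)\leq-\beta/2\}$ and
$\{\cos(x,\xi)\geq\beta/2\}$ respectively.

We use two known results. Write $R_\pm=(H-\la\mp i0)^{-1}$, and recall that $H$ has no positive eigenvalues.
The first result is the formula of Isozaki--Kitada and Yafaev, which holds for modifiers with the above properties
(\cite{IK2,Y1}, \cite[Appendix~A]{N1}):
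\begin{equation}\label{eq-rep}
S(\la)=-2\pi i\,T(\la)\bigl(J_+^*G_--G_+^*R_+G_-\bigr)T(\la)^*\quad\text{on }C^\infty(\Sigma).
\end{equation}
The second is the set of microlocal resolvent estimates (\cite{IK3,Je}). For each $j\geq0$ and large $s$, and with
$R^{(j)}=\pa_\la^jR_+$, the following maps are bounded uniformly in $\la\in I$:
\begin{align*}
R^{(j)}&:\cH^s\to\cH^{-s}, & Q_{\rm in}^*R^{(j)}&:\cH^{s+j+2}\to\cH^{s},\\
R^{(j)}Q_{\rm out}&:\cH^{-s}\to\cH^{-s-j-2}, & Q_{\rm in}^*R^{(j)}Q_{\rm out}&:\cH^{-s}\to\cH^{s}.
\end{align*}
It follows that $G_+^*R_+G_-$ and all its $\la$-derivatives are smoothing. For families on $\Sigma$, let $\equiv$ mean
equality up to a kernel in $C^\infty(I\times\Sigma\times\Sigma)$. Then
\begin{equation}\label{eq-rep2}
S(\la)\equiv-2\pi i\,T(\la)e^{-iB_+}e^{iB_-}[H_0,Q_-]T(\la)^* .
\end{equation}
Here we have dropped $Q_+^*$, because it agrees with $\chi_1(H_0)$ on $\WF([H_0,Q_-])$. In the case $V=0$, $B_\pm=0$,
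this formula reads
\begin{equation}\label{eq-free}
1\equiv-2\pi i\,T(\la)[H_0,Q_-]T(\la)^*.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-log}}

By Lemma~\ref{lem-magnus}, $e^{-iB_+}e^{iB_-}\equiv e^{-i\tilde P}$, where $\tilde P\in\Psi^m$ is symmetric with symbol
$\Phi_+-\Phi_-$ modulo $S^{m-\mu}$. On $\Omega_0=\Omega_+(4\beta)\cap\Omega_-(4\beta)$ we have
$e^{i\tilde P}H_0e^{-i\tilde P}\equiv H_0$, by Lemma~\ref{lem-mod}. Lemma~\ref{lem-exp}(iii) then gives
$[\tilde P,H_0]\equiv0$ on $\Omega_0$.

Use $T(\cdot)$ to pass to the coordinates $(\la,\om)$, where $\xi=k\om$ and $k=\sqrt{2\la}$. The dual variables are
$\tau=-x\cdot\om/k$ and $\eta=-k(x-(x\cdot\om)\om)$. Now $H_0$ is multiplication by $\la$, and $\Omega_0$ has the form
$\{\la\in I_{4\beta},\ |\tau|<c(\la)|\eta|\}$. So in every chart of $\Sigma$, the $\tau$-derivative of the full symbol of
$\tilde P$ decreases rapidly in $\Omega_0$.

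Setting $\tau=0$, and using a partition of unity on $\Sigma$, we obtain a smooth family $P(\la)\in\Psi^m(\Sigma)$.
It is symmetric modulo a smoothing family, because for a symbol independent of $\tau$ the expansion of the adjoint involves
only $(\om,\eta)$. We symmetrize it, cut it off outside $I_{3\beta}$, and put $\mathbf P=\int^\oplus P(\la)\,d\la$.
Then $(\mathbf P-\tilde P)Q\equiv0$ whenever $Q\in\Psi^0$ has microsupport in $\Omega_0\cap\{\la\in I_{3\beta}\}$
(cf.\ \cite[Theorem~18.1.35]{Hor}).

The operator $e^{it\mathbf P}$ has order $0$, since $\pa_\la^je^{itP(\la)}$ has order $jm\leq j$ on $\Sigma$.
Duhamel's formula and Lemma~\ref{lem-exp}(ii) therefore give
$e^{-i\tilde P}[H_0,Q_-]\equiv e^{-i\mathbf P}[H_0,Q_-]$. As $T(\la)e^{-i\mathbf P}=e^{-iP(\la)}T(\la)$, we conclude from
\eqref{eq-rep2} and \eqref{eq-free} that $S(\la)\equiv e^{-iP(\la)}$.

It remains to compute the symbol. Differentiate \eqref{eq-eikonal} in $x$, and integrate along $x+t\xi$, $\pm t\geq0$.
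Since $\pa_x\Phi_\pm\to0$ and $\pa_x|\pa_x\Phi_\pm|^2\in S^{-1-2\mu}$, we find for large $|x|$ in $\Omega_0$ that
\[
\pa_x(\Phi_+-\Phi_-)=\int_{-\infty}^\infty(\pa_xV_0)(x+t\xi)\,dt\quad\text{modulo }S^{-\mu-\e}.
\]
Radial integration in $x\in\om^\perp$ gives $\Phi_+-\Phi_-=k^{-1}X(\om,-x)=k^{\mu-2}X(\om,\eta)$ modulo $S^{m-\e}$. \qed

\section{Pure point spectrum}\label{sec-pp}

From now on $\Psi^r$ and $\cH^s$ refer to $\Sigma$, and $\Lambda=(1-\triangle_\Sigma)^{1/2}$. Smoothing operators are
then of trace class. In this section and the next we suppose Assumption~\ref{ass-ell}.

The function $X$ has constant sign. Indeed $T^*\Sigma\setminus0$ is connected if $d\geq3$, and if $d=2$ its two components are
exchanged by the symmetry $X(-\om,\eta)=X(\om,\eta)$. In this section we take $X>0$, since otherwise we can argue with
$S^*$ and $-P$.

Both $P(\la)$ and $-P'(\la)$ are elliptic of order $m$ with positive symbols. Let
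$\theta_1(\la)\leq\theta_2(\la)\leq\cdots$ be the eigenvalues of $P(\la)$, with orthonormal eigenfunctions $e_k$.
Put $z_k=e^{-i\theta_k}$ and $\gamma=m/n$. G\aa rding's inequality and the min-max principle give $\theta_k\asymp k^\gamma$ for
large $k$. By elliptic regularity and interpolation,
\begin{equation}\label{eq-sob}
\|u\|_s^2\asymp\sum_kk^{2s/n}|\jap{e_k,u}|^2,\quad s\in\R.
\end{equation}
G\aa rding's inequality also gives $cP(\la_0)-C\leq-P'(\la)\leq C_1P(\la_0)+C$ for all $\la,\la_0\in I$. We integrate this from
$\la_0$ to a nearby point and apply min-max again. It follows that $\theta_k$ is Lipschitz and that, for large $k$,
\begin{equation}\label{eq-speed}
ck^\gamma\leq-\theta_k'(\la)\leq Ck^\gamma\quad\text{for a.e. }\la\in I.
\end{equation}

\subsection{Fixed energy}

We call $z\in\T$ \emph{nonresonant} if there is $N$ such that $|z-z_k|\geq k^{-N}$ for all large $k$.
The resonant points form a set of Hausdorff dimension zero. Indeed, for any $N$ and $k_0$ they are covered by the discs
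$|z-z_k|<k^{-N}$, $k\geq k_0$.

\begin{lem}\label{lem-nonres}
Let $z$ be nonresonant. The distributional solutions of $Su=zu$ are smooth and form a finite-dimensional space.
If $z$ is not an eigenvalue, $S-z$ is a bijection of $C^\infty(\Sigma)$.
\end{lem}

\begin{proof}
Let $U$ be $e^{-iP}$ with finitely many eigenvalues changed, so that none of them equals $z$. By \eqref{eq-sob},
$(U-z)^{-1}$ has finite order. Hence $S-z=(U-z)(1+K_1)$ with $K_1$ smoothing, and the Fredholm alternative applies.
\end{proof}

Since $\Lambda^{-n}$ is Hilbert--Schmidt and $S^{\pm1}$ preserve $\cH^n$, the generalized eigenfunction expansion
(\cite[Chapter~V]{Be}) applies. It shows that the spectral measure of $S$ is carried by the set
\begin{equation}\label{eq-gen}
\{z\in\T\mid Su=zu\text{ for some }u\in\cH^{-n}\setminus0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-sing}(i)]
By Lemma~\ref{lem-nonres}, every point of \eqref{eq-gen} is resonant or is an eigenvalue. This proves the claim on the
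dimension. By Weyl's theorem, $\sigma(S)=\T$ will follow if we show $\theta_{k+1}-\theta_k\to0$.

Suppose that $\theta_{k+1}-\theta_k\geq\delta>0$ along a sequence of $k$. Let $\Pi$ be the projection onto the span of
$e_1,\dots,e_k$. The gap implies
\[
\|(1-\Pi)A\Pi\|\leq\delta^{-j}\|(1-\Pi)((\ad P)^jA)\Pi\|,\qquad A\in\Psi^0 .
\]
Since $(\ad P)^jA\in\Psi^{-j\mu}$, \eqref{eq-sob} gives $\|[\Pi,\om_1]\|=O(k^{-\infty})$. Hence
$\|[\Pi,e^{ik^2\om_1}]\|\to0$. Take a smooth $u\neq0$ supported where $d\om_1\neq0$. Then
\[
\|\Pi e^{ik^2\om_1}u\|\leq Ck^{1/n}\|e^{ik^2\om_1}u\|_{-1}=O(k^{-1}),
\]
whereas $\|e^{ik^2\om_1}\Pi u\|\to\|u\|$. This is a contradiction.
\end{proof}

\subsection{Variation of the energy}

Let $\Pi_k$ be the spectral projection of $\Lambda$ for $[1,k^{1/(2n)}]$. It does not depend on $\la$, and its rank is
$O(k^{1/2})$. Let $\mathcal N_{k,N}$ be the set of $\la\in I$ for which there is a unit vector $w\in\Ran\Pi_k$ with
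\[
\|(S(\la)-z_k(\la))w\|\leq2k^{-N}.
\]

\begin{lem}\label{lem-double}
For large $k$, $\mathcal N_{k,N}$ is covered by $O(k^2)$ intervals of length $4k^{-N}$.
\end{lem}

\begin{proof}
Let $M_1(\la)$ and $M_2(\la)$ be the real and imaginary parts of $\Pi_kS(\la)\Pi_k$ on $\Ran\Pi_k$.
By Theorem~\ref{thm-log}, $S'(\la)$ has order $m$. So the ordered eigenvalues of $M_1$ and $M_2$ have Lipschitz constants
$O(k^{\gamma/2})$. As $S$ is unitary, $\|(S^*-\bar z_k)w\|=\|(S-z_k)w\|$. Hence, if $\la\in\mathcal N_{k,N}$, then
$\cos\theta_k$ is within $2k^{-N}$ of an eigenvalue of $M_1$, and $-\sin\theta_k$ is within $2k^{-N}$ of an eigenvalue of $M_2$.

By \eqref{eq-speed}, $I$ splits into $O(k^\gamma)$ intervals, on each of which $|\sin\theta_k|\geq\frac12$ throughout or
$|\cos\theta_k|\geq\frac12$ throughout. In the first case, the difference between $\cos\theta_k$ and any ordered eigenvalue of
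$M_1$ is monotone, with slope of modulus at least $ck^\gamma/2-Ck^{\gamma/2}\geq1$. Its modulus is thus at most $2k^{-N}$ only on an interval of length at most
$4k^{-N}$. In the second case we use $M_2$. The total number of intervals is $O(k^{\gamma+1/2})$.
\end{proof}

\begin{lem}\label{lem-quasi}
Let $u\in\cH^{-n}\setminus0$ and $Su=zu$. There are unit vectors $w_k\in\Ran\Pi_k$ with
$\|(S-z)w_k\|=O(k^{-\infty})$.
\end{lem}

\begin{proof}
Let $\pi_k$ be the projection onto the span of the $e_j$ with $j\leq k^{1/4}$. It commutes with $e^{-iP}$, and so
\[
(S-z)\pi_ku=(1-\pi_k)Ku-K(1-\pi_k)u=O(k^{-\infty})
\]
in $L^2$, by \eqref{eq-sob}. For every $s>0$ we also have
\[
\|(1-\Pi_k)\pi_ku\|\leq k^{-s/(2n)}\|\pi_ku\|_s\leq C_sk^{-s/(2n)+(s+n)/(4n)} .
\]
Since $\|\pi_ku\|$ is bounded below for large $k$, it suffices to normalize $\Pi_k\pi_ku$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sing}(ii)]
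By Lemma~\ref{lem-double}, $\limsup_k\mathcal N_{k,N}$ has dimension at most $3/N$. Hence
$\mathcal N=\bigcap_N\limsup_k\mathcal N_{k,N}$ has dimension zero. Let $\la\notin\mathcal N$, so that for some $N$ we have
$\la\notin\mathcal N_{k,N}$ for all large $k$. If $z$ belongs to \eqref{eq-gen}, Lemma~\ref{lem-quasi} forces
$|z-z_k|\geq k^{-N}$ for large $k$. By Lemma~\ref{lem-nonres}, $z$ is an eigenvalue of finite multiplicity with smooth
eigenfunctions. So the spectral measure is carried by the eigenvalues.
\end{proof}

\section{Singular continuous spectrum}\label{sec-sc}

We fix $\la\in I$ until the last paragraph of this section. Inner products are antilinear in the first argument.

\subsection{Eigenvectors and solutions of the Schr\"odinger equation}

We recall some facts of stationary scattering theory (\cite{IK2,GY,Y3}). The Poisson operator
$F=(J_--R_+G_-)T(\la)^*$ is the fiber of $W_-$ at the energy $\la$. It extends to a bounded injective map
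$L^2(\Sigma)\to\jap xL^2(\R^d)$, and
\begin{equation}\label{eq-stone}
(H-\la)F=0,\qquad R_+-R_-=2\pi iFF^* .
\end{equation}
For $v\in\mathcal V$ the operator $1+R_+v$ is invertible on $\jap xL^2$. The Poisson operator $F_v$ and the scattering
matrix $S_v$ of $H+v$ satisfy
\begin{equation}\label{eq-pert}
F_v=(1+R_+v)^{-1}F,\qquad S_v=S_{v'}\bigl(1-2\pi iF_{v'}^*(v-v')F_v\bigr).
\end{equation}
In particular both are norm continuous in $v$. By elliptic regularity, $v_j\to v$ and $u_j\rightharpoonup u$ imply
$F_{v_j}u_j\to F_vu$ in $C^\infty(\R^d)$. By unique continuation, $F_vu$ vanishes on a nonempty open set only if $u=0$.
If $S_vu=zu$ and $S_{v'}u'=z'u'$, then \eqref{eq-pert} gives
\begin{equation}\label{eq-green}
(z-z')\jap{u',u}=-2\pi iz'\jap{F_{v'}u',(v-v')F_vu}.
\end{equation}

The symmetry between $\Phi_+$ and $\Phi_-$ means that complex conjugation exchanges $W_+$ and $W_-$.
With $\Theta u(\om)=\overline{u(-\om)}$, we therefore have
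\begin{equation}\label{eq-time}
\Theta S_v\Theta=S_v^*,\qquad \overline{F_vu}=F_v\Theta S_vu .
\end{equation}
Thus $\Theta$ commutes with the spectral measure $E_v$ of $S_v$. If $S_vu=zu$ and $\Theta u=u$, the function
$z^{-1/2}F_vu$ is real.

For $z\in\T$, we call $\phi$ a \emph{$z$-wave with amplitude $u\in L^2(\Sigma)$} if, for some $f\in C_0^\infty(\R^d)$,
\begin{equation}\label{eq-wave}
\phi=Fu+R_+f,\qquad S(u+2\pi iF^*f)=zu.
\end{equation}
Necessarily $f=(H-\la)\phi$. For fixed $z$, the pairs $(\phi,u)$ form a vector space.

\begin{lem}\label{lem-wave}
\begin{enumerate}
\item[(i)] $S_vu=zu$ if and only if there is a $z$-wave $\phi$ with amplitude $u$ such that $(H+v-\la)\phi=0$.
In that case $\phi=F_vu$.
\item[(ii)] Every $\phi\in C_0^\infty(\R^d)$ is a $z$-wave with amplitude $0$.
\item[(iii)] If $z$ is not an eigenvalue of $S$, and $f$ in \eqref{eq-wave} is real, then $\phi$ is real.
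\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is \eqref{eq-pert} with $v'=0$ and $f=-v\phi$. For (ii), note that $R_+(H-\la)\phi=\phi$ and $F^*(H-\la)\phi=0$.

By \eqref{eq-stone} and the injectivity of $F$, \eqref{eq-wave} is equivalent to
\[
\phi=Fu+R_+f=zFS^*u+R_-f .
\]
Taking complex conjugates and using \eqref{eq-time}, we see that $\bar\phi$ is a $z$-wave with amplitude $\bar z\Theta u$.
If $f$ is real, then $\phi-\bar\phi$ is a $z$-wave annihilated by $H-\la$. Now (iii) follows from (i).
\end{proof}

\subsection{Instability of eigenvalues}

For $u\in L^2(\Sigma)$, let
\[
\kappa_u(v)=\max_{z\in\T}\|E_v(\{z\})u\|^2 .
\]
This is the maximum of $|\jap{u,w}|^2$ over all $z\in\T$ and all $w$ with $\|w\|\leq1$ and $S_vw=zw$.
By weak compactness, $\kappa_u$ is upper semicontinuous on $\mathcal V$.

\begin{lem}\label{lem-unstable}
If $S_{v_0}$ has an eigenvalue, then some $\kappa_u$ is discontinuous at $v_0$.
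\end{lem}

\begin{proof}
We absorb $v_0$ into $V$, so that $v_0=0$. Choose a unit vector $u_0$ with $Su_0=z_0u_0$ and $\Theta u_0=u_0$.
Suppose that $\kappa=\kappa_{u_0}$ is continuous at $0$. Then $\kappa>0.99$ on an open neighborhood $\mathcal O$ of $0$.
For $v\in\mathcal O$ the maximum is attained at a unique point $z(v)$, and $z(v)$ is continuous, again by weak compactness. Put
\[
u(v)=E_v(\{z(v)\})u_0,\qquad \phi_v=z(v)^{-1/2}F_vu(v).
\]
Then $\phi_v$ is real, $\jap{u_0,u(v)}=\|u(v)\|^2=\kappa(v)$, and $\|u(v)-u_0\|^2=1-\kappa(v)\to0$ as $v\to0$.
After shrinking $\mathcal O$, we can find a small open ball $\mathcal B$, inside the ball defining $\mathcal V$, such that
\[
|\phi_v|\geq c>0\quad\text{on }\mathcal B,\text{ for all }v\in\mathcal O.
\]
Fix $0\leq\chi\in C_0^\infty(\mathcal B)$, $\chi\neq0$.

\smallskip
\emph{Step 1: the eigenvalue moves.} By \eqref{eq-green} with $v=t\chi$ and $v'=0$, we have $z(t\chi)\neq z_0$ for small $t>0$.
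Choose $t_0>0$ such that $t\chi\in\mathcal O$ for $0\leq t\leq t_0$. Then $\{z(t\chi)\mid0\leq t\leq t_0\}$ contains an open
arc $\Delta$.

\smallskip
\emph{Step 2: a wave with unit amplitude that is small on $\mathcal B$.} Choose $\zeta\in\Delta$ which is not an eigenvalue
of $S$, and open arcs $\Delta_j\subset\Delta$ shrinking to $\zeta$. By Theorem~\ref{thm-sing}(i), $E_0(\Delta_j)\neq0$.
By unique continuation, $F^*C_0^\infty(\mathcal B)$ is dense in $L^2(\Sigma)$. So there is a real $f\in C_0^\infty(\mathcal B)$
such that $g=-2\pi iSF^*f$ satisfies $E_0(\Delta_j)g\neq0$.

The function $g$ is smooth, by the definition of $F$ and the resolvent estimates of Section~\ref{sec-log}.
By Lemma~\ref{lem-nonres}, $(S-z)^{-1}g$ exists for almost every $z\in\T$. On the other hand, the spectral theorem and Fubini's
theorem give
\[
\int_{\Delta_j}\|(S-z)^{-1}g\|^2\,|dz|=\infty .
\]
So this norm takes arbitrarily large finite values at points of $\Delta_j$ that are not eigenvalues. Rescaling $f$, we obtain
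such points $\zeta_j\in\Delta_j$, real $f_j\in C_0^\infty(\mathcal B)$ with $f_j\to0$ in $\mathcal V$, and unit vectors $u_j'$ with
\[
(S-\zeta_j)u'_j=-2\pi iSF^*f_j .
\]
Every weak limit point of $u_j'$ lies in $\ker(S-\zeta)=0$, and hence $u_j'\rightharpoonup0$. By Lemma~\ref{lem-wave}(iii),
$\phi_j'=Fu_j'+R_+f_j$ is a real $\zeta_j$-wave with amplitude $u'_j$. It tends to $0$ in $C^\infty(\R^d)$.

\smallskip
\emph{Step 3: gluing.} By Step 1, there is $v_j=t_j\chi$, with $0\leq t_j\leq t_0$, such that $z(v_j)=\zeta_j$. Then
$\phi=\phi_{v_j}+\phi_j'$ is a real $\zeta_j$-wave with amplitude $w=\zeta_j^{-1/2}u(v_j)+u_j'$. For large $j$ we have
$|\phi|\geq c/2$ on $\mathcal B$, and we can define
\[
\tilde v=v_j-\frac{f_j+v_j\phi_j'}{\phi}\in\mathcal V .
\]
Since $(H+v_j-\la)\phi=f_j+v_j\phi'_j$, we have $(H+\tilde v-\la)\phi=0$. By Lemma~\ref{lem-wave}(i),
$S_{\tilde v}w=\zeta_jw$.

The $v_j$ stay in a compact subset of $\mathcal O$, and $\tilde v-v_j\to0$. Hence $\tilde v\in\mathcal O$ for large $j$.
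Moreover $|\jap{u_0,w}|=\kappa(v_j)+o(1)$ and $|\jap{u(v_j),u_j'}|\leq0.1+o(1)$. We may therefore fix $j$ so large that also
\begin{equation}\label{eq-half}
0.4<|\jap{u_0,w}|^2/\|w\|^2<0.6 .
\end{equation}
If $\zeta_j$ is a simple eigenvalue of $S_{\tilde v}$, this already contradicts $\kappa(\tilde v)>0.99$.

\smallskip
\emph{Step 4: multiple eigenvalues.} Let $L=H+\tilde v-\la$. For small $t$ put
\[
\tilde v_t=\tilde v-\frac{tL\chi}{\phi+t\chi}\in\mathcal O .
\]
Then $(H+\tilde v_t-\la)(\phi+t\chi)=0$. By Lemma~\ref{lem-wave}(i) and (ii), $S_{\tilde v_t}w=\zeta_jw$. The lower bound in
\eqref{eq-half} now forces $z(\tilde v_t)=\zeta_j$.

Let $u_1$ be a weak limit of $u(\tilde v_t)$ along a sequence $t\downarrow0$. Then $S_{\tilde v}u_1=\zeta_ju_1$, $\|u_1\|\leq1$ and
$\jap{u_0,u_1}\geq0.99$. By the upper bound in \eqref{eq-half}, $u_1$ is not a multiple of $w$.
Write $F_{\tilde v}u_1=h\phi$ on $\mathcal B$. By \eqref{eq-green},
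\[
\jap{F_{\tilde v}u_1,(\tilde v_t-\tilde v)F_{\tilde v_t}u(\tilde v_t)}=0 .
\]
We divide by $t$ and pass to the limit, to obtain $\int|h|^2\phi\,L\chi\,dx=0$. The equations $L\phi=L(h\phi)=0$ imply
$L(|h|^2\phi)=-\phi|\nabla h|^2$. Hence $\int\chi\phi|\nabla h|^2dx=0$. As $\phi$ has constant sign on $\mathcal B$,
$h$ is constant on some nonempty open set. Since $\phi=F_{\tilde v}w$, unique continuation shows that $u_1$ is a multiple
of $w$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sing}(iii)]
A bounded semicontinuous function on a complete metric space is continuous at the points of a dense $G_\delta$ set.
Since $|\kappa_u^{1/2}-\kappa_{u'}^{1/2}|\leq\|u-u'\|$, there is one dense $G_\delta$ set $\mathcal G_\la\subset\mathcal V$ at whose points
all the $\kappa_u$ are continuous. By Lemma~\ref{lem-unstable}, $S_v(\la)$ has no eigenvalue for $v\in\mathcal G_\la$.

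Let $v\in\bigcap_{\la\in I\cap\mathbb Q}\mathcal G_\la$. Since $S_v(\la)^*$ is strongly continuous, $\kappa_u$ is also upper
semicontinuous in $\la$. The set of $\la$ for which $S_v(\la)$ has no eigenvalue is the common zero set of countably many
$\kappa_u$. It is thus a $G_\delta$ set, and it contains $I\cap\mathbb Q$. Part (i) excludes absolutely continuous spectrum.
\end{proof}

\section{Absolutely continuous spectrum}\label{sec-ac}

We fix $\la$, and write $U=e^{-iP}$ and $p=(2\la)^{\mu/2-1}X$. By the Birman--Krein theorem (\cite{BK}), two unitary
operators with trace class difference have unitarily equivalent absolutely continuous parts. So it suffices to prove
Theorem~\ref{thm-ac}(i) for $U$. Suppose Assumption~\ref{ass-flux}, and let $\Gamma=\{a=0\}$.

\begin{lem}\label{lem-time}
There is a symmetric $A\in\Psi^\mu$ such that $i[P,A]\equiv1$ near $\Gamma$. Modulo lower order terms, its symbol is a
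function $a_0$, homogeneous of degree $\mu$, which has the same sign as $a$ everywhere.
\end{lem}

\begin{proof}
The vector field $|\eta|^\mu H_p$ commutes with dilations and is transversal to $\Gamma$. Its flow defines a conic collar of
$\Gamma$. If $\rho$ is a symbol of order $r$ in the collar, integration along the flow solves $H_pb=\rho$, $b|_\Gamma=0$,
with $b$ of order $r+\mu$.

For $\rho=1$ the solution is homogeneous and has the sign of $a$. We extend it from a smaller collar, keeping these two
properties, and call it $a_0$. For its symmetric quantization $A$, the operator $i[P,A]-1$ has order $-\e$ near $\Gamma$.
We remove the error by real corrections of orders $\mu-\e,\mu-2\e,\dots$, on collars whose widths decrease to a positive
limit, and take an asymptotic sum.
\end{proof}

Let $\Pi=1_{[0,\infty)}(A)$. The following lemma says that $U$ carries states across $\Gamma$ in one direction only.

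\begin{lem}\label{lem-oneway}
$(1-\Pi)U\Pi$ is of trace class, and $\Pi U(1-\Pi)$ is not.
\end{lem}

\begin{proof}
Let $f'\in C_0^\infty(\R)$, and let $Z_\pm\in\Psi^0$ satisfy $\WF(Z_\pm)\subset\{\pm a>0\}$. On $\WF(Z_\pm)$, $A$ agrees with a
symmetric elliptic operator $A_\pm\in\Psi^\mu$ whose principal symbol has the sign $\pm$. The operator
$f(A_\pm)-f(\pm\infty)$ is smoothing and of finite rank. So Lemma~\ref{lem-exp}(iv) gives
\begin{equation}\label{eq-sides}
f(A)Z_\pm\equiv f(\pm\infty)Z_\pm .
\end{equation}
Put $A_1=U^*AU-1$. By Lemmas~\ref{lem-exp}(ii) and \ref{lem-time}, $A_1\equiv A$ near $\Gamma$. Also, $A_1$ has the same principal
symbol as $A$, so that \eqref{eq-sides} holds for $A_1$. A microlocal partition of unity and Lemma~\ref{lem-exp}(iv) now give
$f(A)\equiv f(A_1)$. Choose $f=0$ on $(-\infty,-1]$ and $f=1$ on $[0,\infty)$. Then
\[
U^*(1-\Pi)U\Pi=1_{(-\infty,-1)}(A_1)\,\bigl(f(A)-f(A_1)\bigr)\,\Pi ,
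\]
which proves the first claim. It also follows from \eqref{eq-sides}, applied to $f$ and $f(\cdot-1)$, that $\Pi Z_-$ and
$(1-\Pi)Z_+$ are compact.

For the second claim, let $D_k=U^{-k}\Pi U^k-\Pi$. If $\Pi U(1-\Pi)$ were of trace class, so would be $D_1$, and the trace
norms would satisfy
\begin{equation}\label{eq-linear}
\|D_k\|_{\rm tr}\leq k\|D_1\|_{\rm tr}.
\end{equation}
A trajectory of $H_p$ through a point of $\Gamma$ with large $|\eta|$ stays in the collar for $|t|\leq\frac12$. So there is
$b_0\in C_0^\infty(\{a<0\};[0,1])$, equal to $1$ on some open set, such that $b_t=b_0\circ\exp(-tH_p)$ is defined for $0\leq t\leq1$
and $b_1$ is supported in $\{a>0\}$. Let $h=k^{-1/\mu}$, and let $\Op_h$ denote semiclassical quantization. The symbol calculus gives
\[
ik[P,\Op_h(b_t)]=\Op_h(H_pb_t)+O(h^\e)
\]
in norm. Differentiating $e^{itkP}\Op_h(b_t)e^{-itkP}$ in $t$, we obtain
\[
U^k\Op_h(b_0)=\Op_h(b_1)U^k+O(h^\e).
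\]
Since $\Op_h(b_t)^*\to0$ strongly, the compactness noted above shows that $\Pi\Op_h(b_0)$ and $(1-\Pi)\Op_h(b_1)$ tend to $0$ in norm.
Therefore
\[
D_k\Op_h(b_0)=\Op_h(b_0)+o(1)
\]
in norm. By Weyl's law, $\Op_h(b_0)$ has at least $ch^{-n}$ singular values larger than $\frac12$. Hence
$\|D_k\|_{\rm tr}\geq c'k^{n/\mu}$ for large $k$. Since $n/\mu>1$, this contradicts \eqref{eq-linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ac}]
Part (i) follows from Lemma~\ref{lem-oneway} and Lemma~\ref{lem-shift}.

Let $a$ be as in Assumption~\ref{ass-escape}. If $a$ had no zero, then $\{|a|=1\}$ would be compact and invariant under the flow of $H_a$.
Then $H_Xa=-H_aX$ would vanish at a maximum point of $X$ on that set. Hence $a$ has a zero, and
Assumption~\ref{ass-flux} holds with the function $a|\eta|^{-\mu}$.

Let $A\in\Psi^\mu$ be symmetric with principal symbol $a$. By Lemma~\ref{lem-exp}(ii), $C=U^*[A,U]$ belongs to $\Psi^0$, and its
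principal symbol is $H_pa\geq2c>0$. The commutators $[A,U]=UC$ and $[A,[A,U]]=U(C^2+[A,C])$ are bounded. As $S-U$ is smoothing, and
$S$ preserves the core $C^\infty(\Sigma)$ of $A$, we have $S\in C^2(A)$. By G\aa rding's inequality,
\[
S^*[A,S]\geq c+\text{a compact operator}.
\]
By the Mourre theorem for unitary operators (\cite[Theorem~2.7]{FRT}), these two properties imply that $S$ has no singular
continuous spectrum and only finitely many eigenvalues, each of finite multiplicity.
\end{proof}

\section{The X-ray transform, and examples}\label{sec-X}

We note that $X[|x|^{-\mu}]=-c_0|\eta|^m$ with $c_0>0$. We write $\hat X$ for the restriction of $X$ to
$S^*\Sigma=\{|\eta|=1\}$.

\subsection{Proof of Theorem~\ref{thm-sharp}(i)}

In canonical coordinates $(\vartheta,\zeta)$ on $T^*S^1$ we have $X=f_\pm(\vartheta)|\zeta|^m$ for $\pm\zeta>0$, with
$f_-(\vartheta+\pi)=f_+(\vartheta)$. Moreover
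\[
H_X\bigl(g(\vartheta)|\zeta|^\nu\bigr)=\pm(mf_\pm g'-\nu f_\pm'g)|\zeta|^{\nu-\mu}.
\]
If $X$ takes both signs, then $f_+(\vartheta_1)>0>f_+(\vartheta_2)$ for some $\vartheta_1,\vartheta_2$. Take $g$ vanishing only at these
two points, with $g'(\vartheta_1)>0>g'(\vartheta_2)$. Assumption~\ref{ass-flux} holds with $a=g$ for $\zeta>0$ and $a=-1$ for $\zeta<0$.

Now let $f=f_\pm$ have zeros, all of them simple. For Assumption~\ref{ass-escape} it suffices to find $g$ with $mfg'-\mu f'g>0$.
Near the zeros we take $g=-f'$. Between two consecutive zeros, the inequality says that $G=g|f|^{-\mu/m}\operatorname{sgn}f$ has positive
derivative. Our choice makes $G$ tend to $-\infty$ at the left end and to $+\infty$ at the right end. We can therefore
interpolate with $G'>0$.

Finally, the condition that $0$ be a regular value of $\hat X$ is open. It is dense by Sard's theorem, since we can add a multiple
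of $|x|^{-\mu}$ to $V_0$. \qed

\subsection{Proof of Theorem~\ref{thm-sharp}(ii)}

We start from the observation that small spheres in a contact manifold are convex in the sense of Giroux \cite{Gi}.

\begin{lem}\label{lem-sphere}
Suppose that $\hat X$ has a nondegenerate local minimum with value $0$ at $\rho_0$. Then $X_c=X-c|\eta|^m$ satisfies
Assumption~\ref{ass-flux} for small $c>0$.
\end{lem}

\begin{proof}
We rescale the contact form of $S^*\Sigma$ so that its Reeb vector at $\rho_0$ is orthogonal to the contact hyperplane with
respect to the Hessian of $\hat X$. In Darboux coordinates centered at $\rho_0$, the form is $ds+q\cdot dr-r\cdot dq$. The Hessian is
then a positive form in $(q,r)$ plus a positive multiple of $s^2$. So the contact vector field
$Y=q\cdot\pa_q+r\cdot\pa_r+2s\pa_s$ satisfies $Y\hat X>0$ in a punctured neighborhood of $\rho_0$.

The field $Y$ is the projection of $-H_b$, where $b$ is homogeneous of degree one and $\hat b=b/|\eta|$ is a nonvanishing multiple of $s$.
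Let $N$ be the small sphere $\{\hat X=c\}$ around $\rho_0$. The function $\hat b$ takes both signs on $N$, and
$H_{X_c}b=|\eta|^mY\hat X>0$ over $N$. Choose $\delta>0$ so small that $2\delta<\max_N\hat b$ and that $H_{X_c}\hat b>0$ at the points
of $N$ where $0\leq\hat b\leq2\delta$. Both derivative inequalities persist in a neighborhood $\mathcal U$ of $N$, whose closure we take to contain no
other zero of $X_c$.

Let $f$ be smooth and nonincreasing, with $f=2$ on $(-\infty,\delta]$, $f=0$ on $[2\delta,\infty)$, and $f'<0$ where $f=1$. Put
\[
a=1-f(\hat b)-LX_c^2\,b^{-2m}\quad\text{on }\mathcal U\cap\{\hat b>0\}.
\]
This function has degree $0$ and takes the value $1$. For large $L$, the set $\{a\geq-\frac12\}$ is a compact subset of its domain in
$S^*\Sigma$. So we can extend $a$ from that set to a smooth function which is negative elsewhere. On the nonempty set $\{a=0\}$,
\[
H_{X_c}a=-f'(\hat b)H_{X_c}\hat b+2mLX_c^2\,b^{-2m-1}H_{X_c}b .
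\]
Both terms are nonnegative. The second is positive if $X_c\neq0$. If $X_c=0$, then $f(\hat b)=1$ and the first is positive.
\end{proof}

We now prove Theorem~\ref{thm-sharp}(ii). For $|\eta|=1$, the integrand defining $X$ is bounded by
$C\|V_0\|_{C^\alpha}|t|^{-\mu}\jap t^{-\alpha}$. This is integrable because $\alpha>m$. Hence Assumption~\ref{ass-ell} is an open condition.

Suppose that $X[V_0]$ vanishes at $\rho_0\in S^*\Sigma$. Write $y=-\eta$, and rotate so that $\rho_0$ is given by
$\om=\mathbf e_1$, $y=\mathbf e_2$. By Lemma~\ref{lem-sphere}, it suffices to approximate $V_0$ in $C^\alpha$ by leading terms whose
transforms have a nondegenerate local minimum $0$ at $\rho_0$.

Direct computation gives, on $S^*\Sigma$,
\[
X[x_2|x|^{-1-\mu}]=c_1y_2,\qquad X[x_1^2|x|^{-2-\mu}]=c_2y_1^2-c_3\om_1^2,
\]
with $c_1,c_2,c_3>0$. So there is a leading term $V_1$ with
\[
\hat X[V_1]=c_1(1-y_2)+c_2y_1^2+c_3(1-\om_1^2),
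\]
and this function has such a minimum. We shall give the same $2$-jet at $\rho_0$ to the transform of a small perturbation of $V_0$.

Write $x=(x',x'')\in\R^2\times\R^{d-2}$, and let $\chi\in C_0^\infty(-\frac12,\frac12)$ equal $1$ near $0$. For $w\in C^\infty(S^1)$ put
\[
\mathcal Ew(x)=\chi(|x''|/|x|)\,|x'|^{-\mu}w(x'/|x'|).
\]
Near $\rho_0$ we have $X[\mathcal Ew]=|\om'|^{-1}r^mf_w(\vartheta)$. Here $\vartheta$ is the direction angle of the projection to $\R^2$ of the line
$y+\R\om$, $r$ is the distance of that projection from the origin, and $f_w$ is the planar transform of $w$.
If $w$ is supported in $(0,\pi)$ and $\vartheta$ is small, then
\[
f_w(\vartheta)=\int_0^\pi w(s)\sin^{\mu-2}(s-\vartheta)\,ds .
\]
For $w(s)=\delta^{2-\mu}g(s/\delta)$ with $g\in C_0^\infty(1,2)$, this gives $f_w^{(j)}(0)=\delta^{1-j}\int gk_{j,\delta}\,ds$, where
$k_{j,\delta}\to(-\pa_s)^js^{\mu-2}$ uniformly on $[1,2]$ as $\delta\to0$. The limits for $j=0,1,2$ are linearly independent.
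Hence, given $a_1,a_2\in\R$, we can achieve $(f_w,f_w',f_w'')(0)=(0,a_1,a_2)$ with $g$ bounded in $C^1$. Then
$\|w\|_{C^1}=O(\delta^{1-\mu})$.

Let $w_0$ be the restriction of $V_1-V_0$ to the unit circle of $\R^2$, so that $f_{w_0}(0)=0$. Choose $w$ as above, such that $f_w$ and
$f_{w_0}$ have the same $2$-jet at $0$. Set
\[
\tilde V_0=V_0+\mathcal Ew+\chi\Bigl(\frac{|x''|}{\delta|x|}\Bigr)\bigl(V_1-V_0-\mathcal Ew_0\bigr).
\]
The last factor vanishes for $x''=0$, and so the last term is $O(\delta^{1-\alpha})$ in $C^\alpha(\Sigma)$. Thus $\tilde V_0\to V_0$
as $\delta\to0$. The cut-off equals $1$ on all lines sufficiently near $\rho_0$, and on their parallels through the origin. Near $\rho_0$ we therefore have
\[
X[\tilde V_0]=X[V_1]+X[\mathcal E(w-w_0)],
\]
and the last term has vanishing $2$-jet at $\rho_0$. \qed

\subsection{Examples}

\begin{exa}\label{exa-norm}
Let $V_0=\|x\|^{-\mu}$, where the norm is smooth away from $0$. Let $\ell_s(\eta)$ be the length of
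$\{t\mid\|t\om-\eta\|\leq s\}$. Then
\[
X=\mu\int_0^\infty s^{-1-\mu}\bigl(\ell_s(\eta)-\ell_s(0)\bigr)\,ds .
\]
Among parallel chords of a symmetric convex body, the central one is longest. Also $\ell_s(\eta)=0$ for small $s$.
Hence $X<0$, and Theorem~\ref{thm-sing} applies to $\pm V_0$.
\end{exa}

\begin{exa}
For $V_0=x_1|x|^{-1-\mu}$ we have $X=-c_1\eta_1|\eta|^{-\mu}$. We use
\[
H_{\eta_1}\om_1=1-\om_1^2,\qquad H_{\eta_1}|\eta|=\om_1|\eta|,\qquad H_{|\eta|}\om_1=\eta_1/|\eta| .
\]
Since $\om_1^2+\eta_1^2/|\eta|^2\leq1$, the function $a=-\om_1|\eta|^\mu$ satisfies
\[
H_Xa=c_1\bigl(1-m\om_1^2-\mu\eta_1^2/|\eta|^2\bigr)\geq c_1\min(\mu,m).
\]
So $S(\la)$ is purely absolutely continuous apart from finitely many eigenvalues, for all $d\geq2$ and $0<\mu<1$.
\end{exa}

\begin{exa}\label{exa-axial}
Let $d\geq3$ and $r=(x_1^2+\dots+x_{d-1}^2)^{1/2}$. Put
\[
V_0=\sum_\pm\bigl((x_d\pm r)^2+\delta^2(x_d\mp r)^2\bigr)^{-\mu/2}.
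\]
This is even in $r$, and hence smooth away from $0$. By Example~\ref{exa-norm}, $X<0$ on every line that lies in a plane containing the
$x_d$-axis. On the line $\mathbf e_1+\mathbf e_d+t\mathbf e_2$, the integrand defining $X$ tends, as $\delta\to0$, to
\[
(\jap t+1)^{-\mu}+(\jap t-1)^{-\mu}-2|t|^{-\mu}.
\]
This is positive by the inequality of the means. The integrand is bounded below by $-C|t|^{-\mu}\jap t^{-1}$, so by Fatou's lemma $X$ takes
both signs when $\delta$ is small.

Nevertheless, if $V$ and $\Phi_\pm$ are invariant under rotations about the axis, then $S(\la)$ has no absolutely continuous spectrum.
Indeed, $S(\la)$ commutes with the generators $L_{jk}$, $j,k<d$, and so $[P,L_{jk}]\equiv0$ by Lemma~\ref{lem-exp}(iii).
Averaging over the rotations thus changes $P$ by a smoothing operator, and we may suppose that $P$ commutes with them.
The common zeros of the symbols of the $L_{jk}$ are the lines coplanar with the axis, and $P$ is elliptic there. Hence $P$ has
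compact resolvent on each eigenspace of $\sum L_{jk}^2$. So $e^{-iP}$ is pure point, and the Birman--Krein theorem gives the claim.
\end{exa}

\appendix

\section{Unitary operators with a one-way flux}\label{app}

Asch, Bourget and Joye \cite[Theorem~2.1]{ABJ} showed that if $[U,\Pi]$ is of trace class and the pair of projections
$U^*\Pi U$, $\Pi$ has nonzero index, then a trace class perturbation of $U$ contains a bilateral shift. We need the following variant.

\begin{lem}\label{lem-shift}
Let $U$ be a unitary operator and $\Pi$ an orthogonal projection on a separable Hilbert space. Suppose that $(1-\Pi)U\Pi$ is
of trace class and $\Pi U(1-\Pi)$ is not. Then the absolutely continuous part of $U$ is unitarily equivalent to
multiplication by $z$ on $L^2(\T;\ell^2)$.
\end{lem}

\begin{proof}
Let $\mathcal K=\Ran\Pi$ and $C=\Pi U|_{\mathcal K}$. On $\mathcal K$,
\[
(1-C^*C)^{1/2}=|(1-\Pi)U\Pi|,\qquad(1-CC^*)^{1/2}=|(1-\Pi)U^*\Pi| .
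\]
The first operator is of trace class and the second is not. Since $C^*C$ and $CC^*$ are unitarily equivalent off their kernels,
$\dim\ker C<\infty$ and $\dim\ker C^*=\infty$. The partial isometry in the polar decomposition of $C$ can therefore be extended to an
isometry $Y$ of $\mathcal K$. Then $Y\Pi-U\Pi$ is of trace class, and $\mathcal L=\mathcal K\ominus Y\mathcal K$ has infinite dimension.

Let $\Pi'$ be the projection onto $Y\mathcal K$. It differs from $U\Pi U^*$ by a trace class operator. Hence
\[
Y\Pi+(1-\Pi')U(1-\Pi)
\]
is a trace class perturbation of $U$. Its second term, as a map from $\mathcal K^\perp$ to $(Y\mathcal K)^\perp$, is thus Fredholm of index
zero and isometric modulo the trace class. By polar decomposition, a further trace class change makes this map unitary.

We obtain a unitary operator $U'$, with $U'-U$ of trace class and $U'|_{\mathcal K}=Y$. For $k\geq1$ we have
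$U'^k\mathcal L\subset Y\mathcal K\perp\mathcal L$. So $U'$ acts on $\bigoplus_{k\in\mathbb Z}U'^k\mathcal L$ as a bilateral shift of
infinite multiplicity. Its absolutely continuous multiplicity is therefore infinite almost everywhere on $\T$.
The Birman--Krein theorem transfers this to $U$.
\end{proof}

\end{document}
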